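\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\tD}{\mathtt{D}}
\newcommand{\tE}{\mathtt{E}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\f}{\infty}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\lge}{\succcurlyeq}

\begin{document}

\title{Critical bases for periodic unique codings of fat Sierpinski simplices}
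\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_\beta$ be the fat Sierpinski simplex with $N\ge3$ vertices and contraction ratio $1/\beta$. For $N=3$, Kong and Zhang found the base $\beta_k$ beyond which some coding of smallest period $k$ has an orbit avoiding the overlap region. We give a closed formula for $\beta_k$ for all $N$ and $k$. Avoiding the overlaps is sufficient for a coding to be unique, but not necessary. For $N=3$ we then remove this hypothesis, and determine the critical base $\ga_k$ for all unique codings of smallest period $k$ whenever $k\ge53$. It is strictly smaller than $\beta_k$, and the bases $\ga_{20p}$ follow the Sharkovskii ordering of $p$. We also answer a question of Sidorov: the set of points of the gasket with a unique coding first becomes uncountable at a transcendental base $\ga_c\approx1.53255$, below the Kong--Li constant $1.55263$. This set has positive dimension just above $\ga_c$, but is countable again at the base $\beta_*\approx1.54369$.
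\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Fix an integer $N\ge3$, put $\Omega=\set{1,\ldots,N}$, and let $(e_a)_{a\in\Omega}$ be the standard basis of $\R^N$. For $\beta\in(1,2]$ we write $\la=1/\beta$ throughout. The \emph{fat Sierpinski simplex} $S_\beta$ is the attractor of the maps
\[
f_a(x)=e_a+\la x,\qquad a\in\Omega.
\]
It consists of the points $\pi(w)=\sum_{i\ge0}\la^ie_{w_i}$, where $w=w_0w_1\ldots$ is a sequence over $\Omega$, called a \emph{coding} of $\pi(w)$. Its convex hull is the $(N-1)$-dimensional simplex
\[
\Delta=\Big\{x\in[0,\f)^N:\sum_a x_a=L\Big\},\qquad L=\frac{\beta}{\beta-1},
\]
and $f_a(\Delta)=\set{x\in\Delta:x_a\ge1}$. So the \emph{overlap region} $O_\beta=\bigcup_{a\ne b}f_a(\Delta)\cap f_b(\Delta)$ is the set of points with at least two coordinates $\ge1$. With $\si$ the left shift, we consider
\[
\U_\beta=\set{w:\pi(\si^nw)\notin O_\beta\ \forall n\ge0},\qquad
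\V_\beta=\set{w: w\textrm{ is the only coding of }\pi(w)}.
\]
Both sets are shift invariant, and $\U_\beta\subseteq\V_\beta$. The set $V_\beta=\pi(\V_\beta)$ is the \emph{univoque set}, and $\pi(\U_\beta)$ is the \emph{intrinsic univoque set}.

For $N=3$ the set $S_\beta$ is an affine copy of the fat Sierpinski gasket. Broomhead, Montaldi and Sidorov \cite{BMS} located all of its holes for $\beta\le\beta_*$, where $\beta_*\approx1.54369$ is the real zero of $x^3-2x^2+2x-2$. Sidorov \cite{Sid} found the base at which non-trivial unique codings appear, and asked for the analogue of the Komornik--Loreti constant and of the Glendinning--Sidorov theorem \cite{GS} (see \cite[Remark 4.3]{Sid}). Kong and Li \cite{KL} settled the intrinsic version: there is a base $\beta_c\approx1.55263$ such that $\pi(\U_\beta)$ is countable for $\beta<\beta_c$ and has positive dimension for $\beta>\beta_c$. They also showed that $\U_\beta=\V_\beta$ if $\beta\le3/2$ or $\beta$ is a multinacci number. Planar gaskets with larger digit sets are treated in \cite{CKLZ}.

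Periodic unique expansions on the line were studied by Allouche, Clarke and Sidorov \cite{ACS}. They are governed by the \emph{Sharkovskii ordering}
\[
3\rhd5\rhd7\rhd\cdots\rhd2\cdot3\rhd2\cdot5\rhd\cdots\rhd2^2\cdot3\rhd2^2\cdot5\rhd\cdots\rhd8\rhd4\rhd2\rhd1.
\]
The work closest to ours is that of Kong and Zhang \cite{KZ}, who computed for $N=3$ the bases
\[
\beta_k=\inf\set{\beta\in(1,2]:\U_\beta\textrm{ contains a sequence of smallest period }k}.
\]
We extend their theorem to every dimension. In the plane we then pass from $\U_\beta$ to $\V_\beta$, where the answer turns out to be different.

Let $\de(\beta)\in\set{0,1}^\N$ be the quasi-greedy $\beta$-expansion of $1$. For rational $\alpha\in(0,1)$ let
\[
\s(\alpha)=\big(\lceil i\alpha\rceil-\lceil(i-1)\alpha\rceil\big)_{i\ge1}
\]
be the periodic Christoffel sequence of density $\alpha$. Let $\tau_0\tau_1\ldots=01101001\ldots$ be the Thue--Morse sequence, and put $\tau=\tau_1\tau_2\ldots$. For $k=(2m+1)2^n$ set
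\[
\xi_k=\begin{cases}(\tau_1\ldots\tau_{2^n}^-)^\f&\textrm{if }m=0,\\
\big(\tau_1\ldots\tau_{3\cdot2^n}(\tau_1\ldots\tau_{2^{n+1}}^-)^{m-1}\big)^\f&\textrm{if }m\ge1,\end{cases}
\]
where the minus sign turns a final $1$ into $0$. Finally, for a binary sequence $z$ let
\[
\Psi(z)=z_10^{N-2}z_2\;z_30^{N-2}z_4\;z_50^{N-2}z_6\ldots.
\]

\begin{theorem}\label{th:simplex}
Let $N\ge3$ and $k\ge2$. Then $\U_\beta$ contains a sequence of smallest period $k$ if and only if $\beta>\beta_k$, and $\beta_k$ is given as follows.
\begin{enumerate}[{\rm(i)}]
\item If $N\nmid k$, then $\de(\beta_k)=\s(\lceil k/N\rceil/k)$.
\item If $k=Np$, then $\de(\beta_k)=\Psi(\xi_{2p})$.
\end{enumerate}
\end{theorem}

For $N=3$ this is \cite[Theorem 1.1]{KZ}. Our proof counts frequencies of letters and does not use the case analysis of that paper. The theorem orders the bases $\beta_k$ completely.

\begin{proposition}\label{prop:order}
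Let $\hat\beta>1$ satisfy $(\hat\beta-1)(\hat\beta^N-1)=\hat\beta$. For $k\ge2$ with $N\nmid k$, the base $\beta_k$ is a strictly increasing function of $\lceil k/N\rceil/k$, exceeds $\hat\beta$, and tends to $\hat\beta$ as $k\to\f$. The bases $\beta_{Np}$ lie below $\hat\beta$, and $\beta_{Np}>\beta_{Nq}$ if and only if $p\rhd q$.
\end{proposition}

Now let $N=3$, and define
\[
\ga_k=\inf\set{\beta\in(1,2]:\V_\beta\textrm{ contains a sequence of smallest period }k}.
\]
A unique coding may visit $O_\beta$, provided that the competing branch falls into a hole. For example, let $\beta=1.54$ and $w=(1221323)^\f$. The only point of this orbit in $O_\beta$ is $\pi(w)\approx(1.339,1.247,0.266)$. A coding of it which begins with $2$ must continue with $11$. It then reaches approximately $(0.979,0.903,0.970)$, where no letter is available. Hence $\ga_7\le1.54$, whereas $\beta_7\approx1.601$.

Let $\theta\approx1.53416$ be the positive zero of $x^5-x^3-x^2-x-1$. For a binary sequence $z$ let $G(z)$ be the unique base $\beta>1$ for which
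\begin{equation}\label{eq:G}
\la+\frac{\la^4+\la^5+\la^8+\la^{11}}{1-\la^{10}}+R(\la)\sum_{i=1}^\f z_i\la^{20i-10}=1,
\end{equation}
where
\[
R(\la)=1-\la-\la^4-\la^5+\la^7-\la^8+\la^9-\la^{11}+\la^{13}-\la^{14}-\la^{15}+\la^{16}-\la^{18}+\la^{22}.
\]
We show in Section \ref{s7} that $G$ is well defined and strictly increasing.

\begin{theorem}\label{th:periods}
Let $N=3$.
\begin{enumerate}[{\rm(i)}]
\item $\ga_3=\beta_3$, $\ga_6=\beta_6$ and $\ga_7=\theta$.
\item For each $k\ge53$ the base $\ga_k$ is the algebraic number given by the finite formula \eqref{eq:gamma-k}, and
\[
1.5318<\ga_k<\theta<\beta_k.
\]
\item $\ga_{20p}=G(\xi_p)$ for all $p\ge1$. Hence $\ga_{20p}>\ga_{20q}$ if and only if $p\rhd q$.
\end{enumerate}
\end{theorem}

The period doubling in (iii) accumulates at $\ga_c:=G(\tau)\approx1.53255$. This is the constant asked for by Sidorov. Below, finite sets count as countable.

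\begin{theorem}\label{th:size}
Let $N=3$. The number $\ga_c$ is transcendental, and
\begin{enumerate}[{\rm(i)}]
\item $V_\beta$ is countable for $\beta<\ga_c$;
\item $V_{\ga_c}$ is uncountable and has Hausdorff dimension zero;
\item $\dim_HV_\beta>0$ for $\ga_c<\beta\le\theta$;
\item $V_{\beta_*}$ is countable, and the smallest periods occurring in $\V_{\beta_*}$ belong to $\set{1,3,6,7,14}$.
\end{enumerate}
\end{theorem}

\begin{remark}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item Since $\theta<\beta_*<\beta_c$, no single base separates the countable sets $V_\beta$ from those of positive dimension. So the literal analogue of the Glendinning--Sidorov theorem is false. Likewise, for $k\ge53$ the bases admitting a unique coding of smallest period $k$ do not form an interval.
\item We do not determine $\ga_k$ for every $k\le52$; for instance $\ga_4$ and $\ga_5$ remain open. We also do not treat $\V_\beta$ for $N\ge4$.
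\end{enumerate}
\end{remark}

Section \ref{s2} reduces the computation of $\beta_k$ to a lexicographical problem, which is solved in Sections \ref{s3} and \ref{s4}. In Section \ref{s5} we find how a unique coding of the gasket can pass from one visit of $O_\beta$ to the next. Theorem \ref{th:periods} (i)--(ii) is proved in Section \ref{s6}, and the remaining statements in Section \ref{s7}.

\section{Periodic sequences in $\U_\beta$}\label{s2}

Binary sequences are compared in the lexicographical order $\prec$, and $\overline z$ is obtained from $z$ by exchanging $0$ and $1$. We use the following results of Parry \cite{Par}.

\begin{lemma}\label{lem:parry}
The map $\de$ is an increasing bijection, with continuous inverse, from $(1,2]$ onto the set of binary sequences $t$ which do not end in $0^\f$ and satisfy $\si^nt\lle t$ for all $n$. A binary sequence $t$ satisfies $\sum_{i\ge1}t_{n+i}\la^i<1$ for all $n\ge0$ if and only if $\si^nt\prec\de(\beta)$ for all $n\ge0$.
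\end{lemma}

For a periodic sequence $w$ let $\chi_a(w)$ be the indicator sequence of the letter $a$, and put
\[
M(w)=\max_{a,n}\si^n\chi_a(w).
\]
For a periodic binary sequence $z$ this is the largest shift of $z$ or $\overline z$.

\begin{lemma}\label{lem:M}
For $k\ge2$, the sequence $\de(\beta_k)$ is the minimum of $M(w)$ over all $w$ of smallest period $k$. Moreover, $\U_\beta$ contains such a $w$ if and only if $\beta>\beta_k$.
\end{lemma}

\begin{proof}
Extend $w$ periodically to $\mathbb Z$. For a letter $a$ let $t=\chi_a(w)$ and $v_n=\sum_{i\ge1}t_{n+i}\la^i$. Then $w\in\U_\beta$ means that, for each $a$, we have $v_n<1$ whenever $t_n=0$. If $t_n=1$ and $v_{n-1}<1$, then $v_n=\beta v_{n-1}-1<1$. As $t$ contains a zero, the condition is equivalent to $v_n<1$ for all $n$. So $w\in\U_\beta$ if and only if $M(w)\prec\de(\beta)$. Since $M(w)$ lies in the range of $\de$, the lemma follows.
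\end{proof}

We also need the one-dimensional theorem.

\begin{proposition}[Allouche, Clarke and Sidorov \cite{ACS}]\label{prop:ACS}
For $k\ge2$, the sequence $\xi_k$ is the least binary sequence $z$ of smallest period $k$ with $\overline z\lle\si^nz\lle z$ for all $n$. Equivalently, it is the minimum of $M(z)$ over all binary $z$ of smallest period $k$. For $k,l\ge1$ we have $\xi_k\succ\xi_l$ if and only if $k\rhd l$.
\end{proposition}

The \emph{gaps} of a letter are the distances between its consecutive occurrences, and the gaps of a binary sequence are those of the digit $1$. Among binary sequences beginning with $1$, a smaller gap at the first disagreement gives a larger sequence.

\section{Minimal base for $\U_\beta$ to have a period not divisible by $N$}\label{s3}

The ones of $\s(\alpha)$ stand at the places $1+\lfloor j/\alpha\rfloor$, $j\ge0$, and its partial sums are $\lceil i\alpha\rceil$. Hence $\s(\alpha)$ is strictly increasing in $\alpha$. By subadditivity of the ceiling, it is the largest of its shifts. The lower bound below is the classical extremal property of such sequences (cf.~\cite{AG}).

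\begin{proof}[Proof of Theorem \ref{th:simplex} (i)]
Put $q=\lceil k/N\rceil$ and $\alpha=q/k$. If $w$ has period $k$, then some letter occurs at least $q$ times per period. Let $t_1t_2\ldots$ be its indicator sequence. The quantity $t_1+\cdots+t_n-n\alpha$ attains its minimum at some $n\ge0$. Then $t_{n+1}+\cdots+t_{n+i}\ge\lceil i\alpha\rceil$ for all $i$, so $M(w)\lge\si^nt\lge\s(\alpha)$.

By Lemma \ref{lem:M} it remains to attain this bound with smallest period $k$. Let $h=\lfloor k/q\rfloor$. Since $N\ge3$ and $N\nmid k$, we have $2\le h\le N-1$. Cut the non-negative integers into intervals beginning at the points $\lfloor jk/q\rfloor$. Each is \emph{short}, of length $h$, or \emph{long}, of length $h+1$, and the first is short. Write $12\ldots h$ in each short interval and $12\ldots hN$ in each long one. The indicators of the letters $1,\ldots,h$ are shifts of $\s(\alpha)$, whose first gap is $h$. The letter $N$, if it occurs, has all gaps larger than $h$. So this sequence has $M(w)=\s(\alpha)$. If $\gcd(k,q)=1$, its smallest period is $k$.

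Suppose $\gcd(k,q)>1$. Then each period of length $k$ contains at least two short intervals. In the first of them replace the letter $h$ by $N$. The word $1\ldots(h-1)N1$ now occurs exactly once per period, so the smallest period is $k$. The indicator of $h$ has decreased termwise, and those of $1,\ldots,h-1$ are unchanged. A gap of $N$ is at least $h$, and can equal $h$ only if it ends in a modified interval. It is then followed by gaps $h+1$ until an unmodified short interval is crossed, which gives a gap of at least $2h>h+1$. All gaps of $\s(\alpha)$ are at most $h+1$, so every shift of $\chi_N(w)$ is smaller than $\s(\alpha)$. Thus again $M(w)=\s(\alpha)$.
\end{proof}

\section{Minimal base for $\U_\beta$ to have a period divisible by $N$}\label{s4}

Let $\mathbf a=10^{N-2}(10^{N-1})^\f$, the sequence with gaps $N-1,N,N,\ldots$. The next lemma takes the place of the key proposition of \cite{KZ}.

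\begin{lemma}\label{lem:pairs}
Let $w$ be periodic with $M(w)\prec\mathbf a$. Then every letter has frequency $1/N$. Each letter either fills one residue class modulo $N$, or fills two adjacent classes together with one other letter.
\end{lemma}

\begin{proof}
By hypothesis all gaps are at least $N-1$. Moreover, after a gap $N-1$, the next gap of the same letter which differs from $N$ is at least $N+1$. So every letter which occurs has mean gap at least $N$, and hence frequency at most $1/N$. The frequencies add up to $1$, so all $N$ letters occur, each with mean gap exactly $N$. This forces the gaps different from $N$ to be alternately $N-1$ and $N+1$. Therefore each letter stays in one residue class or in two adjacent ones.

A letter which stays in one class fills it. Any other letter $a$ occurs at some places $n$ and $n+N-1$. Then some letter $b$ is missing from the $N$ places $n,\ldots,n+N-1$. As its gaps are at most $N+1$, it occurs at $n-1$ and $n+N$. So $a$ and $b$ both stay in the classes of $n-1$ and $n$. They fill these classes, since their total frequency is $2/N$.
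\end{proof}

\begin{proof}[Proof of Theorem \ref{th:simplex} (ii)]
For $p=1$, the frequency bound of Section \ref{s3} gives $M(w)\lge\s(1/N)=\Psi(\xi_2)$, with equality for $(12\ldots N)^\f$. Let $p\ge2$. For a non-constant periodic binary sequence $y$ put
\[
\mu(y)=y_1\overline{y_1}\,y_2\overline{y_2}\ldots,\qquad
\phi(y)=y_1\overline{y_1}0^{N-2}\,y_2\overline{y_2}0^{N-2}\ldots.
\]
The ones of $\mu(y)$ have frequency $1/2$, so its smallest period is even, and equals twice that of $y$. The largest shift of $\mu(y)$ begins with $11$, so it has the form $\si^{2j+1}\mu(y)$. The largest shift of $\phi(y)$ begins with $10^{N-2}1$, so it has the form $\si^{Nj+1}\phi(y)$. Now $\si^{Nj+1}\phi(y)=\Psi(\si^{2j+1}\mu(y))$, and $\Psi$ is strictly increasing. Hence
\begin{equation}\label{eq:pair}
\max_n\max\set{\si^n\phi(y),\si^n\phi(\overline y)}=\Psi\big(M(\mu(y))\big).
\end{equation}

First we prove the upper bound. The sequence $\xi_{2p}$ is a concatenation of words of even length which begin with $1$, end with $0$, and agree with $\tau$ except possibly in the last digit. Since $\tau_{2j}+\tau_{2j+1}=1$, we get $\si\xi_{2p}=\mu(y)$ for some $y$ of smallest period $p$. Replace each $1$ of $y$ by $123\ldots N$ and each $0$ by $213\ldots N$. The resulting $w$ has smallest period $Np$, and $M(w)=\Psi(\xi_{2p})$ by \eqref{eq:pair}. The gaps $N-1$ and $N+1$ alternate in $\phi(y)$, so we also obtain $\Psi(\xi_{2p})\prec\mathbf a$.

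For the lower bound, let $w$ have smallest period $Np$. We may assume $M(w)\prec\mathbf a$. Each pair of letters in Lemma \ref{lem:pairs} has, up to a shift, indicators $\phi(y)$ and $\phi(\overline y)$. Let $p_1,\ldots,p_d$ be the smallest periods of these sequences $y$. Every period of $w$ is divisible by $N$, so $p=\operatorname{lcm}(p_1,\ldots,p_d)$. If $p$ is a power of $2$, then some $p_i$ equals $p$. Otherwise some $p_i$ is a divisor of $p$ which is not a power of $2$, and then $p_i=p$ or $p_i\rhd p$. In either case \eqref{eq:pair} and Proposition \ref{prop:ACS} give
\[
M(w)\lge\Psi(\xi_{2p_i})\lge\Psi(\xi_{2p}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:order}]
We have $\mathbf a=\de(\hat\beta)$, and $\s(\alpha)$ decreases to $\mathbf a$ as $\alpha\searrow1/N$. Also $\Psi(\xi_{2p})\prec\mathbf a$ for all $p$, and $2p\rhd2q$ if and only if $p\rhd q$. Now apply Theorem \ref{th:simplex}, Lemma \ref{lem:parry} and Proposition \ref{prop:ACS}.
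\end{proof}

\section{Sequences in $\V_\beta$ with $\beta\le\beta_*$}\label{s5}

From now on $N=3$. Then $\beta_3\approx1.466$, $\beta_6\approx1.5385$ and $\beta_{12}>1.55$, so Proposition \ref{prop:order} gives
\begin{equation}\label{eq:compare}
\beta_3<\theta<\beta_6<\beta_*<\beta_k\qquad\textrm{for }k\notin\set{1,3,6}.
\end{equation}
For $\beta\le3/2$ we have $S_\beta=\Delta$ and so $\V_\beta=\U_\beta$. In this section we therefore assume $3/2<\beta\le\beta_*$. Put
\[
\ell=L-2,\qquad\kappa=\beta+\beta^2-\beta^3.
\]
The condition $\beta\le\beta_*$ is equivalent to each of the inequalities
\begin{equation}\label{eq:star}
\ell\ge2\la^2,\qquad L\ge1+2\la+2\la^3,\qquad\beta^4-\beta^3\le2.
\end{equation}
The numerical estimates below come from bounding explicit monotone functions of $\beta$ at the endpoints. For this we record some rounded values:
\[
\begin{array}{c|ccccccc}
\beta&\la^2&\la^3&\ell&\kappa&\beta^2-\beta&\beta^3-\beta^2&\beta^4\kappa\\ \hline
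3/2&0.4444&0.2963&1&0.3750&0.7500&1.1250&1.8984\\
\beta_*&0.4196&0.2718&0.8393&0.2481&0.8393&1.2956&1.4088
\end{array}
\]

Given $w$, write $x^n=\pi(\si^nw)$, so that $x^{n+1}=\beta(x^n-e_{w_n})$. Call $n$ an \emph{overlap time} if $x^n\in O_\beta$. As $L<3$, exactly two coordinates of $x^n$ are then $\ge1$. A \emph{frame} is an ordering $(a,b,c)$ of the three letters.

\begin{definition}
A time $n$ has \emph{type} $m\ge2$ with frame $(a,b,c)$ if $w_n=a$ and $x=x^n$ satisfies
\begin{equation}\label{eq:type}
x_a<\la+\la^2+\cdots+\la^m,\qquad x_b<1+\la^m,\qquad x_c<\la^m.
\end{equation}
\end{definition}

Since the coordinates add up to $L$, the inequalities \eqref{eq:type} imply
\begin{equation}\label{eq:Im}
x_b-1,\ x_c\in I_m:=(\ell\la^m,\la^m).
\end{equation}
The intervals $I_m$ are disjoint, so the smallest coordinate determines the type. They have length less than $0.08$, and $I_2\subset(0.352,0.445)$, $I_3\subset(0.228,0.297)$.

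The next lemma rests on the description of the holes in \cite[Proposition 3.7]{BMS}. We include a proof of the part that we need.

\begin{lemma}\label{lem:type}
A sequence belongs to $\V_\beta$ if and only if each of its overlap times has a type.
\end{lemma}

\begin{proof}
Let $x$ satisfy \eqref{eq:type}. No coding of $x$ begins with $c$. A coding beginning with $b$ would have to continue with $a^m$, contrary to the bound on $x_a$. So every coding of $x$ begins with $a$. Outside $O_\beta$ the first letter is forced as well. This proves sufficiency.

For necessity let $H=\set{x\in\Delta:\max_ax_a<1}$ and $\mathcal H=\bigcup_{a}\bigcup_{n\ge0}f_a^n(H)$. Note that $\mathcal H\cap O_\beta=\emptyset$. Suppose that
\begin{equation}\label{eq:blocked}
x\in\Delta\setminus\mathcal H,\qquad x_b\ge1,\qquad f_b^{-1}(x)\in\mathcal H.
\end{equation}
Then $x\in f_bf_a^{m-1}(H)$ for some $a\ne b$ and $m\ge2$. This gives \eqref{eq:type}, and $x_a>L-1-2\la^2\ge1$. If also $f_a^{-1}(x)\in\mathcal H$, then \eqref{eq:type} holds for the frame $(b,a,c)$ too, with the same $m$ by \eqref{eq:Im}. For $m=2$ this gives $L<2\la+3\la^2<2.7$, and for $m\ge3$ it gives $L<2+3\la^3<2+2\la^2$. Both are impossible.

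Thus every point of $\Delta\setminus\mathcal H$ has a preimage in $\Delta\setminus\mathcal H$ under one of the three maps, whence $\Delta\setminus\mathcal H\subset S_\beta$. Now let $n$ be an overlap time of $w\in\V_\beta$, with $x^n_b\ge1$ and $b\ne w_n$. Then $f_b^{-1}(x^n)\notin S_\beta$. So \eqref{eq:blocked} holds for $x^n$, and $n$ has a type.
\end{proof}

In the next three lemmas $w\in\V_\beta$ and $x=x^0$.

\begin{lemma}\label{lem:type4}
Only the types $2$ and $3$ occur.
\end{lemma}

\begin{proof}
Let $m\ge4$ be the least other type occurring in $w$, say at time $0$ with frame $(a,b,c)$. If $x^1_a\ge1$, then $1$ is an overlap time of type $m-1$, so $m=4$. But for $m=4$ we have $x^1_a<1+\la+\la^2+\la^3-\beta<1$. Hence $x_a^1<1$ and $w_1=b$. Then $x^2_c\in I_{m-2}$, and
\[
x^2_a=\beta^2(x_a-1)>\beta^2\ell-2\la^{m-2}\ge2-2\la^{m-2}>1,\qquad x^2_b=\beta^2-\beta+\beta^2(x_b-1).
\]
For $m=4$ we get $x^2_b>0.75+0.352$, and for $m\ge5$ we have $x^2_b>L-\beta-\la^3>1.02$. So $2$ is an overlap time of type $m-2$, and $x_a^2-1$ or $x_b^2-1$ lies in $I_{m-2}$.

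However, $x^2_b-1<\la^{m-2}-0.16$. If $m=4$, then $x^2_a-1<\la^2-(\beta^2-\beta-\la)<\la^2-0.08$. If $m\ge5$, then $x_a^2-1>1-2\la^3>\la^3$. So neither number lies in $I_{m-2}$.
\end{proof}

\begin{lemma}\label{lem:type2}
If time $0$ has type $2$ with frame $(a,b,c)$, then $w$ begins with $abb$, and time $3$ has type $3$ with frame $(c,b,a)$. Moreover, $x^3_b<\beta^3-\beta^2$ and $x^3_a<\kappa$.
\end{lemma}

\begin{proof}
Both $x_a-1$ and $x_c$ are less than $\la^2$, so $w_1=w_2=b$. By \eqref{eq:type} and \eqref{eq:Im},
\[
x^3_a<\kappa,\qquad x^3_b<\beta^3-\beta^2,\qquad\beta\ell<x^3_c<\beta.
\]
Hence $x^3_b>L-\kappa-\beta>1.04$ and $x^3_c>2\la>1+\la^3$, so $3$ is an overlap time. Its type is not $2$, since $\kappa<2\la^4\le\ell\la^2$. So it has type $3$, and $x^3_c-1\notin I_3$ determines the frame.
\end{proof}

For $j\ge0$ let $D_j$ be the word $abba$ followed by the first $j$ words of the list
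\[
cbc,\quad aba,\quad cbc,\quad aba,\quad\ldots.
\]
Let $r$ be the last letter of $D_j$, let $s$ be the other letter of $\set{a,c}$, and put $E_j=D_j\,bss$. The \emph{blocks} are the words $D_j$ with $j\ge1$ and $E_j$ with $j\ge0$. The \emph{exit frame} of $D_j$ is $(s,b,r)$, and that of $E_j$ is $(r,s,b)$.

\begin{lemma}\label{lem:type3}
Let time $0$ have type $3$ with frame $(a,b,c)$, and suppose that there is a later overlap time. Then $w$ begins with a block, and the time just after this block has type $3$ with the exit frame $(a',b',c')$ of the block. At that time the $b'$-coordinate is less than $\beta^3-\beta^2$. If the block is some $E_j$, then the $c'$-coordinate is less than $\kappa$.
\end{lemma}

\begin{proof}
Since $x_a-1<\la^2$ and $x_c<\la^3$, we have $w_1=w_2=b$. Then $x^3_c<1$ and $\ell-\kappa<x^3_b<1-\kappa$, so $w_3=a$. None of $1,2,3$ is an overlap time, and
\begin{equation}\label{eq:j0}
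x_a^4<\beta\kappa,\qquad0.88<x^4_b<\beta(1-\kappa)<1.17,\qquad\beta\ell<x^4_c<\beta.
\end{equation}
We argue by induction on $j\ge0$. Put $n=4+3j$ and $u=x^n$. Assume that $w$ begins with $D_j$, that none of $1,\ldots,n-1$ is an overlap time, and, if $j\ge1$, that
\begin{equation}\label{eq:j}
u_r<\beta^4-\beta^3-\beta,\qquad u_b<\beta^3-\beta^2,\qquad u_s<\beta.
\end{equation}
For $j\ge1$ these bounds and \eqref{eq:star} give $u_b>\ell\ge2\la^2$ and $u_s>L-(\beta^4-\beta^2-\beta)>1.08$. Using \eqref{eq:j0} for $j=0$, we get in all cases
\[
u_r<0.57,\qquad u_s>1,\qquad\beta^2u_b-\beta>0.45.
\]

Case I. $u_b\ge1$. Then $n$ is an overlap time, with frame $(s,b,r)$ or $(b,s,r)$. In the first case $u_b-1<0.3$ shows that the type is $3$. Then $j\ge1$ by \eqref{eq:j0}, and the lemma holds with the block $D_j$. In the second case, type $3$ would give
\[
L<u_b+1+2\la^3<2\la+1+2\la^3,
\]
contrary to \eqref{eq:star}. So the type is $2$, and by Lemma \ref{lem:type2} the lemma holds with the block $E_j$.

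Case II. $u_b<1$. Then $w_n=s$. As $\beta u_r<1$ and $\beta(u_s-1)<1$, we have $w_{n+1}=b$, and neither $n$ nor $n+1$ is an overlap time. The point $v=x^{n+2}$ satisfies
\[
v_r=\beta^2u_r,\qquad0.45<v_b<\beta^2-\beta<1,\qquad v_s=\beta^2(u_s-1).
\]
Since $v_b\notin I_2\cup I_3$, the time $n+2$ is not an overlap time either. We claim that $w_{n+2}=s$. Suppose instead that $w_{n+2}=r$, so that $v_s<1$.

If $j\ge1$, then $x^{n+3}_r<\beta^3(\beta^4-\beta^3-\beta)-\beta<0.14$. The other two coordinates of $x^{n+3}$ are less than $\beta$, so each exceeds $L-0.14-\beta>1$. This is an overlap time of type at least $4$, which is impossible.

If $j=0$, put $\varepsilon=\beta(1-\kappa)-1$. We have $u_a<\beta-1-\varepsilon$, $u_b<1+\min\set{\varepsilon,0}$ and $u_c<1+\la^2$. Adding these gives
\[
\max\set{\varepsilon,0}<\beta+1+\la^2-L=\frac{\varepsilon}{\beta^3-\beta^2},
\]
which is impossible as $\beta^3-\beta^2>1$.

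So $w_{n+2}=s$ and $v_r<1$. Thus $w$ begins with $D_{j+1}$, and $x^{n+3}$ satisfies \eqref{eq:j} with $r$ and $s$ exchanged. This continues the induction. Since there is a later overlap time, Case I eventually occurs.
\end{proof}

Let $\om$ be an infinite sequence of blocks. Write its first block in the frame $(a,b,c)$, and each later block in the exit frame of its predecessor, that is, with the letters of that frame in place of $a,b,c$. Denote the resulting sequence of letters by $W(\om)$, and the $a$-, $b$- and $c$-coordinates of $\pi(W(\om))$ by $A(\om)$, $B(\om)$ and $C(\om)$.

The blocks of $W(\om)$ begin exactly at its factors of the form $deed$ with $d\ne e$. So $W(\om)$ determines the blocks and their frames. In particular, a period of $W(\om)$ is the total length of a period of $\om$ after which the frame returns to $(a,b,c)$. Lemmas \ref{lem:type}--\ref{lem:type3} give the following result.

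\begin{proposition}[Key proposition]\label{prop:key}
Let $\beta\le\beta_*$ and $w\in\V_\beta$. Then some shift of $w$ either lies in $\U_\beta$, or equals $W(\om)$ for a suitable frame, where every shift of $\om$ satisfies
\[
A<\la+\la^2+\la^3,\qquad B<\beta^3-\beta^2,\qquad C<\la^3,
\]
and every shift which follows a block $E_j$ satisfies $C<\kappa$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:size} (iv)]
At $\beta=\beta_*$ we have $\kappa<0.249<\la^4+\la^6$. A block of index $j\ge2$ has the letter $a$ at the places $0,3,7,9$. It gives $A>1+\la^3+\la^3\kappa=\la+\la^2+\la^3$, so it cannot occur. A block of index $1$ gives $C>\la^4+\la^6>\kappa$, so it cannot follow $E_0$ or $E_1$. Hence $\om$ ends in $D_1^\f$ or $E_0^\f$, which give smallest periods $7$ and $14$. Finally, $\U_{\beta_*}$ is countable by \cite{KL}, as $\beta_*<\beta_c$, and its periods are given by \eqref{eq:compare}.
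\end{proof}

\section{Minimal base for $\V_\beta$ to have a period $k\ge53$}\label{s6}

Multiply $\la^2+\la^3+\la^4+\la^5-1$ by $1-\la+\la^2$, by $1-\la+\la^2-\la^3+\la^4$ and by $1-\la$. This shows that $\beta\le\theta$ is equivalent to each of
\begin{equation}\label{eq:theta}
\la+\la^4+\la^5+\la^7\ge1,\qquad\la+\la^3+\la^7+\la^9\ge1,\qquad\la+\la^2\ge1+\la^6,
\end{equation}
with equality at $\beta=\theta$. The block $E_0$ gives $B>\la+\la^2+\la^4$, and a block of index $j\ge3$ gives $C>\la^4+\la^6+\la^{10}+\la^{12}$. So for $\beta\le\theta$ only the following four blocks occur in Proposition \ref{prop:key}. Here $A',B',C'$ denote the values at $\si\om$.
\[
\begin{array}{l|c|ccc}
\textrm{first block}&\textrm{exit frame}&x^7_a&x^7_b&x^7_c\\ \hline
D_1=abba\,cbc&(a,b,c)&A'&B'&C'\\
D_2=abba\,cbc\,aba&(c,b,a)&1+\la^2+\la^3C'&\la+\la^3B'&\la^3A'\\
E_1=abba\,cbc\,baa&(c,a,b)&\la+\la^2+\la^3B'&1+\la^3C'&\la^3A'\\
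E_2=abba\,cbc\,aba\,bcc&(a,c,b)&1+\la^2+\la^6A'&\la+\la^3+\la^6C'&\la^4+\la^5+\la^6B'
\end{array}
\]
In each case
\begin{equation}\label{eq:rec}
A=1+\la^3+\la^7x^7_a,\qquad B=\la+\la^2+\la^5+\la^7x^7_b,\qquad C=\la^4+\la^6+\la^7x^7_c.
\end{equation}
Let $\mathcal A=\set{D_1,D_2,E_1,E_2}$ and $J=[1.5318,1.5342]$. Suppose that $\beta\in J$ and that $(A',B',C')$ lies in the box
\begin{equation}\label{eq:box}
[1.34,1.36]\times[1.24,1.27]\times[0.27,0.28].
\end{equation}
Then the table gives
\begin{equation}\label{eq:x7}
1.34\le x^7_a<1.5315,\qquad0.94<x^7_b\le1.27,\qquad0.27\le x^7_c<0.4,
\end{equation}
and by \eqref{eq:rec} the point $(A,B,C)$ lies in the box again. The four maps $(A',B',C')\mapsto(A,B,C)$ are contractions. So for $\beta\in J$ and every $\om\in\mathcal A^\N$, the point $(A,B,C)$ lies in \eqref{eq:box} and \eqref{eq:x7} holds.

\begin{definition}
A sequence $\om\in\mathcal A^\N$ is \emph{$\beta$-admissible} if each of its shifts satisfies
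\begin{equation}\label{eq:adm}
\la+\la^3B<1\qquad\textrm{and}\qquad\la^{-3}C<1.
\end{equation}
\end{definition}

These are the conditions $B<\beta^3-\beta^2$ and $C<\la^3$ of Proposition \ref{prop:key}. Both left sides are power series in $\la$ with coefficients $0,1$ and no constant term. Hence admissibility persists when $\beta$ increases.

\begin{lemma}\label{lem:adm}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item Let $\beta\in J$ and $\om,\om'\in\set{D_2,E_1}^\N$. Then $\la^{-3}C(\om)<1$, $B(D_2\om)<B(E_1\om')$ and $A(E_1\om)<A(D_2\om')$.
\item The $1.533$-admissible sequences are exactly those in $\set{D_2,E_1}^\N$. No sequence is $1.5318$-admissible.
\item Every $\om\in\mathcal A^\N$ not ending in $D_1^\f$ is $\theta$-admissible. The sequence $D_1^\f$ is $\beta$-admissible if and only if $\beta>\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the table, since on $J$ we have $\la+\la^3+1.36\la^7<0.9998$ and $\la+1.27\la^3<1+0.27\la^3$.

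For (ii), first let $\beta=1.533$, so that $\beta^3-\beta^2\approx1.2526$. By \eqref{eq:box}, a first block $D_1$ gives $B>1.258$, and a first block $E_2$ gives $\la^{-3}C>1.001$. A first block $D_2$ or $E_1$ gives $B<1.251$. With (i) this proves the first statement. By (i), the minimum of $B$ on $\set{D_2,E_1}^\N$ is attained at $D_2^\f$. At $\beta=1.5318$ it equals
\[
\frac{\la+\la^2+\la^5+\la^8}{1-\la^{10}}>1.248>\beta^3-\beta^2.
\]

For (iii) let $\beta=\theta$ and $B^*=\theta^3-\theta^2\approx1.257$. By \eqref{eq:theta}, $B^*$ is the fixed point of $t\mapsto\la+\la^2+\la^5+\la^7t$, so $B(D_1^\f)=B^*$. If $\om$ does not begin with $D_1$, then $x^7_b<1.08$, and so $B<B^*$. Prefixing copies of $D_1$ preserves this inequality. Again by \eqref{eq:theta}, the second condition in \eqref{eq:adm} reads $x^7_c<\la^3+\la^5$. For a first block $E_2$ this is equivalent to $B'<B^*$. For the other blocks it follows from $x_c^7\le1.36\la^3$.
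\end{proof}

We can now prove the converse of the key proposition.

\begin{proposition}\label{prop:converse}
Let $\om$ be $\beta$-admissible. If $\beta\le\theta$, or if $\om=D_1^\f$ and $\beta\in J$, then $W(\om)\in\V_\beta$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:adm} (ii) we have $\beta\in J$. We apply Lemma \ref{lem:type}, and it suffices to consider the times in the first block. Let $j\in\set{1,2}$ be its index, $n=4+3j$ and $u=x^n$.

On $J$ we have $x^7_a<1.5315<\min\set{\beta,\beta^4\kappa}$. Hence $A<\la+\la^2+\la^3$. Also $B\le1.27<1+\la^3$ and $C<\la^3$. So time $0$ has type $3$.

If the block is $D_j$, then $u_b=B'$ and $u_s=A'$. If it is $E_j$, then $\beta\le\theta$, and \eqref{eq:theta} and \eqref{eq:adm} give
\[
u_b=1+\la^3C'<\la+\la^2,\qquad u_s=\la+\la^2+\la^3B'<1+\la^2,\qquad u_r=\la^3A'<\la^2.
\]
So in this case time $n$ has type $2$. At the times $n+1$ and $n+2$ the $b$- and $r$-coordinates are at most $\la A'<1$, so these are not overlap times. For both kinds of block, $u_b<\beta^3-\beta^2$ and $u_s<\beta$.

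It remains to show that none of $1,\ldots,n-1$ is an overlap time. A coordinate increases as long as its letter is not read. So it is enough to bound it at the last time of each run in $\set{1,\ldots,n-1}$ without that letter. These values are
\begin{gather*}
x_a^2=\beta^2(A-1),\qquad x_a^6=\la x^7_a,\qquad x_c^3=\beta^3C,\qquad x_c^5=\beta^2x_c^3-\beta,\\
x_b^{n-3}=\la+\la^3u_b,\qquad x_b^{n-1}=\la u_b,
\end{gather*}
and for $j=2$ also $x_b^4=\la+\la^3x_b^{n-3}$, $x_a^8=\beta(x_a^7-1)$ and $x_c^9=\la u_s$. By the bounds above, all of them are less than $1$.
\end{proof}

For periodic $\om\in\mathcal A^\N$ let $\rho(\om)$ be the largest of the finitely many bases $\beta>1$ which solve one of the equations
\[
B(\si^n\om)=\beta^3-\beta^2,\qquad C(\si^n\om)=\beta^{-3}\qquad(n\ge0).
\]
It is algebraic, and $\om$ is $\beta$-admissible if and only if $\beta>\rho(\om)$. By Lemma \ref{lem:adm} we have $\rho(D_1^\f)=\theta$, and $1.5318<\rho(\om)<\theta$ for every other periodic $\om$. By \eqref{eq:compare} and Propositions \ref{prop:key} and \ref{prop:converse},
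\begin{equation}\label{eq:gamma-k}
\ga_k=\min\set{\rho(\om):\om\in\mathcal A^\N,\ W(\om)\textrm{ has smallest period }k}
\end{equation}
whenever this finite set is non-empty.

\begin{proof}[Proof of Theorem \ref{th:periods} (i)--(ii)]
Every block has length at least $7$. So Proposition \ref{prop:key} and \eqref{eq:compare} give $\ga_3=\beta_3$ and $\ga_6=\beta_6$. For $k=7$ the only sequence in \eqref{eq:gamma-k} is $D_1^\f$, so $\ga_7=\theta$.

For (ii) we must show that the set in \eqref{eq:gamma-k} is non-empty when $k\ge53$. By the table, each of the words
\[
D_2^2,\quad E_2^2,\quad E_1^3,\quad D_2E_2E_1^2,\quad D_2^2E_2^2,\quad E_2^4,\quad E_1^3E_2^2
\]
returns the frame to $(a,b,c)$, and so does $D_1$. Their lengths in letters are $20$, $26$, $30$, $43$, $46$, $52$ and $56$, which represent all classes modulo $7$. So each $k\ge53$ with $k\ne56$ is the length of $PD_1^i$ for one of these words $P$ and some $i\ge1$. As $P$ does not contain the block $D_1$, the word $PD_1^i$ is not a power of a shorter word over $\mathcal A$. Hence $W((PD_1^i)^\f)$ has smallest period $k$. For $k=56$ take $\om=(E_1^3E_2^2)^\f$.
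\end{proof}

\section{Minimal base for $\V_\beta$ to have a period in $20\N$}\label{s7}

Write $\tD=D_2$ and $\tE=E_1$. Let $\beta\in J$ and $\om\in\set{\tD,\tE}^\N$, and let $*$ stand for either block. By the table and \eqref{eq:rec},
\begin{equation}\label{eq:two}
\begin{aligned}
B(\tD\om)&=\la+\la^2+\la^5+\la^8+\la^{10}B(\om),\\
B(\tE{*}\om)&=\la+\la^2+\la^5+\la^7+\la^{14}+\la^{16}+\la^{20}A(\om),\\
A(\tE\om)&=1+\la^3+\la^8+\la^9+\la^{10}B(\om),\\
A(\tD{*}\om)&=1+\la^3+\la^7+\la^9+\la^{14}+\la^{16}+\la^{20}A(\om).
\end{aligned}
\end{equation}
Accordingly, define binary sequences $\iota_B(\om)$ and $\iota_A(\om)$ by
\begin{align*}
\iota_B(\tD\om)&=0\,\iota_B(\om),&\iota_B(\tE{*}\om)&=11\,\iota_A(\om),\\
\iota_A(\tE\om)&=0\,\iota_B(\om),&\iota_A(\tD{*}\om)&=11\,\iota_A(\om).
\end{align*}
By \eqref{eq:two} and Lemma \ref{lem:adm} (i), $B(\om)$ is a strictly increasing function of $\iota_B(\om)$.

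For a binary sequence $z=z_1z_2\ldots$ put $z_0=0$. Let $\om(z)$ be the sequence whose $i$th pair of blocks is $\tD\tD$ if $z_i=z_{i-1}$, and $\tE\tD$ otherwise. Then
\[
\iota_B(\om(z))=z_1z_1z_2z_2z_3z_3\ldots.
\]
Put $Q=\la+\la^2+\la^5+\la^8$. By \eqref{eq:two}, the $i$th pair contributes to $B(\om(z))$ the amount
\[
\la^{20(i-1)}\Big[(1+\la^{10})Q+z_i(\la^7-\la^8+\la^{14}+\la^{16}-\la^{10}Q)+z_{i-1}(1+\la^3+\la^8+\la^9-Q)\Big].
\]
Summing over $i$ shows that the left side of \eqref{eq:G} equals $\la+\la^3B(\om(z))$. So $G(z)$ is well defined and continuous in $z$, and it lies in $(1.5318,1.533)$ by Lemma \ref{lem:adm} and its proof. For $\beta\in J$ the number $B(\om(z))$ is strictly increasing in $z$. Hence $G$ is strictly increasing, and $R(\la)\ne0$ for $\beta\in J$.

The shift $\si^{2n}\om(z)$ equals $\om(\si^nz)$ if $z_n=0$, and $\om(\overline{\si^nz})$ if $z_n=1$. An odd shift begins with $\tD$, so its $\iota_B$ is at most that of the next shift. Therefore $\om(z)$ is $\beta$-admissible if and only if
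\begin{equation}\label{eq:z}
G(\si^nz)<\beta\ \textrm{ when }z_n=0,\qquad G(\overline{\si^nz})<\beta\ \textrm{ when }z_n=1\qquad(n\ge0).
\end{equation}

\begin{lemma}\label{lem:reduce}
If $\beta\le G(\xi_3)$, then every $\beta$-admissible sequence ends in $\tE^\f$ or in some $\om(z)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:adm} (ii), such a sequence $\om$ lies in $\set{\tD,\tE}^\N$. It is $G(\xi_3)$-admissible, and $\xi_3=(110)^\f$, so
\begin{equation}\label{eq:bound}
\iota_B(\si^n\om)\prec(111100)^\f\qquad\forall n\ge0.
\end{equation}
If the even or the odd places carry only finitely many $\tE$, then $\om$ ends in a concatenation of $\tD\tD$ and $\tE\tD$, as required. Assume that both carry infinitely many $\tE$. The pattern $\tE{*}\tD{*}\tD$ violates \eqref{eq:bound}. So from some point on, no two blocks $\tD$ are at distance $2$.

Suppose that $\om_n=\tD$ for a large $n$. Then $\om_{n-2}=\om_{n+2}=\tE$, and
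\[
\iota_B(\om_{n-2}\om_{n-1}\ldots)=11110\,\iota_B(\om_{n+3}\om_{n+4}\ldots).
\]
By \eqref{eq:bound} we get $\om_{n+3}=\tD$, and hence $\om_{n+1}=\tE$. Repeating this, we see that $\om$ ends in $(\tE\tE\tD)^\f$. But $\iota_B((\tE\tE\tD)^\f)=(111100)^\f$, a contradiction. So $\om$ ends in $\tE^\f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:periods} (iii)]
After $2n$ blocks of $\om(z)$ the frame is $(a,b,c)$ if $z_n=0$, and $(b,a,c)$ if $z_n=1$. After an odd number of blocks it begins with $c$. So $W(\om(z))$ has smallest period $20p$ if and only if $z_0z_1\ldots$ has smallest period $p$. For $p=1$, condition \eqref{eq:z} then reads $\beta>G(0^\f)=G(\xi_1)$. For $p\ge2$ it reads $\beta>G(M(z))$, because the largest shift of a non-constant periodic binary sequence is preceded by a zero. By Proposition \ref{prop:ACS}, the least of these thresholds is $G(\xi_p)$, and $G(\xi_p)\le G(\xi_3)$. The sequence $W(\tE^\f)$ has smallest period $30$. So Lemma \ref{lem:reduce} and \eqref{eq:gamma-k} give $\ga_{20p}=G(\xi_p)$. The ordering follows from Proposition \ref{prop:ACS}.
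\end{proof}

For a binary sequence $t$ let $Z(t)$ be the set of $z$ such that, for all $n\ge0$, we have $\si^nz\prec t$ when $z_n=0$ and $\overline{\si^nz}\prec t$ when $z_n=1$. By \eqref{eq:z}, $\om(z)$ is $G(t)$-admissible if and only if $z\in Z(t)$.

For $t=\de(q)$, the condition $z\in Z(t)$ is the classical criterion for $0z$ to be a unique expansion in base $q$ with digits $0,1$. The base with $\de(q)=\tau$ is the Komornik--Loreti constant. Glendinning and Sidorov \cite{GS} proved that the unique expansions are countable in number below this constant, and form an uncountable set of dimension zero at it. By the formula $\dim_H=h/\log q$ of \cite{KKL}, their topological entropy $h$ is then zero. Thus $Z(\xi_{2^n})$ is countable for each $n\ge1$, while $Z(\tau)$ is uncountable and has $e^{o(n)}$ prefixes of length $n$.

\begin{proof}[Proof of Theorem \ref{th:size}]
Part (iv) was proved in Section \ref{s5}. For the transcendence we follow Allouche and Cosnard \cite{AC}. If $\ga_c$ were algebraic, then by \eqref{eq:G} so would be $\sum_i\tau_i\ga_c^{-20i}$. But Mahler \cite{Mah} proved that $\sum_i\tau_it^i$ is transcendental for every algebraic $t$ with $0<|t|<1$.

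Let $t\lle\tau$ and $\beta\le G(t)$. The set $\U_\beta$ is countable by \cite{KL}. So by Proposition \ref{prop:key} and Lemma \ref{lem:reduce}, all but countably many sequences in $\V_\beta$ end in $W(\om(z))$ for some frame and some $z\in Z(t)$.

If $\beta<\ga_c$, we may take $t=\xi_{2^n}$ with $n$ large, since $\xi_{2^n}\nearrow\tau$. This proves (i).

If $\beta=\ga_c$, take $t=\tau$. The points $\pi(W(\om(z)))$ with $z\in Z(\tau)$ are covered by $e^{o(n)}$ sets of diameter $O(\la^{20n})$, so $\dim_HV_{\ga_c}=0$. By Proposition \ref{prop:converse} these points are distinct and lie in $V_{\ga_c}$. This proves (ii).

Finally, let $\ga_c<\beta\le\theta$. Choose $n\ge1$ so that $t=\tau_1\ldots\tau_{2^n}1^\f$ satisfies $G(t)<\beta$, and put $\mathbf b=\tau_0\ldots\tau_{2^n-1}$. In a concatenation of $\mathbf b$ and $\overline{\mathbf b}$, every factor of length $2^n$ is a factor of the Thue--Morse sequence, and so is at most $\tau_1\ldots\tau_{2^n}$. Hence $z\in Z(t)$ whenever $z_0z_1\ldots\in\set{\mathbf b\mathbf b,\mathbf b\overline{\mathbf b}}^\N$. The corresponding sequences $W(\om(z))$ are all the infinite concatenations of two distinct words of length $20\cdot2^{n+1}$, and they lie in $\V_\beta$ by Proposition \ref{prop:converse}. Their images form a self-similar subset of $V_\beta$ with two pieces, which are disjoint because the codings are unique. Such a set has positive Hausdorff dimension. This proves (iii).
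\end{proof}

\end{document}
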